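\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Exact laws of box-scaling and their converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Box-scaling looks for criticality in a system of fixed size by following the first zero $r_0$ of the connected correlation function as the field of view $W$ is enlarged. The method rests on a heuristic law, linear in $W$ at criticality and logarithmic away from it. Here we prove this law, find its prefactors and establish its converse. For a class of planar correlations that includes the isotropic reflection-positive ones, $r_0/W$ has a positive limit if and only if the decay is scale-free with an exponent $0\le\alpha<2$. The limit is universal, smaller than $0.448$ and strictly decreasing in $\alpha$, so it measures the exponent. For the 2D Ising model, $r_0$ is of order $\xi\log(1+W/\xi)$ uniformly in the temperature and in the system size $L\ge W$, and we obtain the exact crossover function. In every dimension $d\ge2$, box-scaling singles out the Ising critical point, and $r_0\sim d\,\xi\log W$ at all other temperatures.
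\end{abstract}

\maketitle

Critical phenomena have been proposed as the source of collective behaviour in many living systems, from flocks to the brain \cite{mora,chialvo}. Much of the evidence comes from correlations whose range grows with the size of the system \cite{starlings,flocks}. A brain, however, comes in a single size. One can then vary the size $W$ of the observed region instead \cite{fraiman}, a procedure that Martin \emph{et al.} \cite{martin} named box-scaling. They proposed that the first zero $r_0$ of the connected correlation function (CCF), in a system of size $L$ and correlation length $\xi$, behaves as
\begin{equation}
r_0\sim\begin{cases}\xi\log(W/\xi), & \xi\ll W<L,\\ W, & \xi\gg L\gg W.\end{cases}
\label{hyp}
\end{equation}
They supported this with simulations and with a scaling argument adapted from \cite{flocks}. The law has since been reviewed \cite{grigera}, applied to cortical recordings \cite{ribeiro,mariani} and turned into a measure of the distance to criticality \cite{trejo}.

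To our knowledge, three questions have remained open. First, the argument for Eq.~\eqref{hyp} drops a boundary term that is of leading order when $r_0\propto W$. Second, Eq.~\eqref{hyp} says nothing about prefactors, about $W\approx\xi$, or about critical windows comparable to $L$. Third, experiments use the law backwards, inferring scale-free correlations from a straight line, and this implication has not been derived.

This letter takes up the three questions. We begin with an exact expression for the CCF in a box. We then characterize the planar fields for which $r_0$ grows linearly. Next we treat the Ising model, first in any dimension and then on a finite 2D lattice. A summary follows, and the proofs are in the Appendices.

\emph{Correlation analysis:} Let $s_x$ be a translation-invariant signal with $G(z)=\langle s_xs_{x+z}\rangle$, observed in a box of $W^d$ sites. Let $u_x=s_x-\overline s$, where $\overline s$ is the instantaneous mean over the box. The CCF $C_W(r)$ is the average of $\langle u_xu_y\rangle$ over ordered pairs in the box with $r-\frac12\le|x-y|<r+\frac12$. Its normalization does not affect the zero and is omitted. We take $r_0$ to be the least integer with $C_W(r_0)<0$, which differs by at most one from the interpolated zero of \cite{martin}. Since $\sum_xu_x=0$, it exists and $1\le r_0\le\sqrt d\,W$.

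With sums over the box, define
\[
m(x)=W^{-d}\sum_yG(x-y),\qquad V=W^{-d}\sum_xm(x).
\]
Expanding $\langle u_xu_y\rangle$ gives
\begin{equation}
C_W(r)=\overline G(r)-2\overline m(r)+V,
\label{exact}
\end{equation}
where $\overline G$ and $\overline m$ are the averages of $G(x-y)$ and $m(x)$ over the pairs at distance $r$. This is the classical bias due to subtracting a sample mean \cite{percival}, known in cosmology as the integral constraint \cite{labini}. Adding a constant to $G$ leaves $C_W$ unchanged.

The argument of \cite{martin} sets $\overline m=V$. To see when this is allowed, suppose $G\ge0$ and let $M=\max_xm(x)$. The first points of the pairs with displacement $h$ fill a fraction at least $1-|h|_1/W$ of the box. Hence
\begin{equation}
0\le\overline m\le M,\qquad|\overline m(r)-V|\le\sqrt d\,(r+1)M/W.
\label{sand}
\end{equation}
The replacement is thus justified for $r\ll W$. At criticality the full Eq.~\eqref{exact} is needed.

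Below, $c$ and $C$ are positive constants that may change from line to line, $f\asymp g$ means $cg\le f\le Cg$, and $f\sim g$ means $f/g\to1$.

\emph{Planar fields:} Consider a densely sampled square window, so that sums become integrals, and an isotropic $G(r)$. Call $G$ \emph{admissible} if
\[
q(r)=-rG'(r)
\]
is continuous, positive and non-increasing, with $\int_0^1rq\,dr<\infty$. Examples are $r^{-\alpha}$ for $0<\alpha<2$, $-\log r$, and all locally integrable positive superpositions of Bessel functions $K_0(kr)$. The last is the K\"all\'en--Lehmann form of isotropic reflection-positive correlations. We say that $G$ is \emph{scale-free with exponent} $\alpha$ if $q(\lambda r)/q(r)\to\lambda^{-\alpha}$ as $r\to\infty$, for every $\lambda>0$. For $\alpha>0$ this is equivalent to $G(r)-G(\infty)$ being $r^{-\alpha}$ times a slowly varying function \cite{bgt}.

\textbf{Theorem 1.} \emph{Let $G$ be admissible.}

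\emph{(a) For every $W$, $C_W$ has exactly one zero $r_0$ in $(0,W/2]$. It is simple, and $r_0<0.448\,W$.}

\emph{(b) As $W\to\infty$, $r_0/W$ converges to a positive limit if and only if $G$ is scale-free with an exponent $0\le\alpha<2$.}

\emph{(c) The limit $\rho(\alpha)$ depends only on $\alpha$. It is continuous and strictly decreasing, and it tends to $0$ as $\alpha\to2$.}

The slope $\rho(\alpha)$ is the root of the explicit Eq.~\eqref{slope}. It does not involve the amplitude of the signal or any microscopic length, so a measured slope determines the exponent. For a planar window in a $d$-dimensional critical system, $\alpha=d-2+\eta$. The proof also shows that $\overline m>V$, so the relation $G(r_0)=V$ always overestimates the slope.

The restriction $\alpha<2$ matters in practice. If a lattice signal has $G\asymp r^{-\alpha}$ with $\alpha>2$, Eqs.~\eqref{exact} and \eqref{sand} give $r_0\asymp W^{2/\alpha}$. A planar window then shows no straight line, although the decay is a power law.

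\emph{Ferromagnetic Ising model in any dimension:} Take the nearest-neighbour model on $\mathbb Z^d$, $d\ge2$, at zero field in the plus state. Let $\mu$ be the spontaneous magnetization and $\Gamma=G-\mu^2$. For $T\ne T_c$, let $\xi$ be the largest, over all directions, of the exponential decay lengths of $\Gamma$. At $T_c$ put $\xi=\infty$.

\textbf{Theorem 2.} \emph{(a) If $T\ne T_c$, then $r_0\sim d\,\xi\log W$ as $W\to\infty$.}

\emph{(b) If $T=T_c$, then $r_0\ge cW$ for $W=2^j$, with $j$ in a set of lower density at least $1/(2d)$. For $d=2$ and $d\ge5$, $r_0\asymp W$ for all $W$.}

Thus $\limsup r_0/W>0$ holds exactly at $T_c$. This includes $d=3$, and no scaling form or critical exponent is assumed. Away from $T_c$, the slope of $r_0$ against $\log W$ gives the true correlation length.

\emph{2D ferromagnetic Ising model:} In two dimensions we can let $T$, $W$ and $L$ vary together. Take the $L\times L$ torus, as simulated in \cite{martin}, and keep $\xi$ for the infinite-volume correlation length. Let $\cG_+$ and $\cG_-$ be the Painlev\'e~III scaling functions of the spin correlation above and below $T_c$ \cite{wmtb}.

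\textbf{Theorem 3.} \emph{Let $T$ lie in a compact subinterval of $(0,\infty)$.}

\emph{(a) Uniformly in $T$ and in $2\le W\le L\le\infty$,}
\begin{equation}
r_0\asymp\xi\log(1+W/\xi),
\label{uniform}
\end{equation}
\emph{where the right side means $W$ at $T_c$.}

\emph{(b) At fixed $T\ne T_c$, $r_0\sim2\xi\log W$ uniformly in $L\ge W$.}

\emph{(c) Let $W\to\infty$, $L/W\to\infty$ and $W/\xi\to w\in[0,\infty)$, with $T$ on one side of $T_c$ or at $T_c$. Then $r_0/W\to\rho_\pm(w)$. Here $\rho_\pm(0)=\rho(1/4)$, and for $w>0$, $\rho_\pm(w)$ is the zero given by Theorem 1(a) for $G(r)=\cG_\pm(wr)$ in the unit box. As $w\to\infty$,}
\begin{equation}
w\rho_\pm(w)=2\log w-\kappa_\pm\log\log w+b_\pm+o(1),
\label{tail}
\end{equation}
\emph{with $\kappa_+=1/2$, $\kappa_-=2$ and constants $b_\pm$.}

Equation~\eqref{uniform} contains both branches of Eq.~\eqref{hyp} and holds up to $W=L$. Box-scaling and finite-size scaling therefore follow the same growth law at every temperature, and off criticality they share the leading prefactor. The second term of Eq.~\eqref{tail} distinguishes the two phases.

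In summary, Eq.~\eqref{hyp} is a theorem for the 2D Ising model, with known prefactors and crossover. For admissible planar fields, an asymptotically straight box-scaling plot is equivalent to scale-free decay with $\alpha<2$, and its slope fixes $\alpha$. Such a plot certifies the form of the correlations and not the mechanism that produces them. Our results concern ensemble averages, so they leave aside the noise of a finite recording. We make no claim about the neuronal automaton of \cite{martin}, and for $d=3,4$ we obtain linear growth only on a positive fraction of scales.

\bigskip
\textbf{APPENDIX A: Uniqueness of the zero.} We prove Theorem 1(a). Admissibility is preserved by rescaling, so take $W=1$ and write $F(\rho)=G(\rho)-2\overline m(\rho)+V$ for $0<\rho\le1/2$. Since $m$ is continuous and $G(0^+)=\infty$, $F$ is $C^1$ and $F(0^+)=+\infty$.

\emph{(i) Location of the zeros.} Let $h=(h_1,h_2)$ be the absolute values of the components of a pair's displacement, with $|h|=\rho$. Directions carry the weight $(1-h_1)(1-h_2)$, whose angular mean is
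\[
Z(\rho)=1-4\rho/\pi+\rho^2/\pi.
\]
Given $h$, an endpoint has density $p_{h_1}(x_1)p_{h_2}(x_2)$, where
\[
p_a=\frac{1_{[0,1-a]}+1_{[a,1]}}{2(1-a)}.
\]
Because $G$ is strictly decreasing, $m$ is symmetric about $1/2$ in each coordinate and increases strictly towards $1/2$. The same holds weakly for $p_a$ when $a\le1/2$. Chebyshev's integral inequality, applied to each coordinate in turn, gives $\overline m(\rho)>V$.

Let $D$ be the distance between two independent uniform points of the square, and $D_c$ the distance from one of them to the centre. Then $V=\E G(D)$, and the maximum of $m$ is $m_c=\E G(D_c)$. Elementary integrals give the geometric means of $D$ and $D_c$:
\begin{align*}
\log\gamma&=\E\log D=\tfrac13(\pi+\log2)-\tfrac{25}{12},\\
\log\gamma_c&=\E\log D_c=\tfrac\pi4-\tfrac32-\tfrac12\log2.
\end{align*}
Thus $\gamma<0.448$ and $\log(\gamma/\gamma_c)<0.257$. As $G$ is convex in $\log r$, Jensen's inequality gives $V\ge G(\gamma)$. Since $F<G-V$, it follows that $F<0$ on $[\gamma,1/2]$. At any zero, therefore, $\rho<\gamma$ and $G(\rho)>V$.

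\emph{(ii) Every zero is a downward crossing.} We have $Z\overline m=\int m\lambda_\rho\,dx$ and $Z=\int\lambda_\rho\,dx$, where $\lambda_\rho(x)$ is the fraction of the circle of radius $\rho$ about $x$ that lies in the square. By convexity of the square, $\lambda_\rho$ is non-increasing in $\rho$, so $(Z\overline m)'\ge m_cZ'$. Together with $\overline m>V$ this gives
\begin{equation}
\rho F'(\rho)\le-q(\rho)+\frac{2\rho|Z'|}{Z}\,(m_c-V).
\label{deriv}
\end{equation}
Let $B$ and $B_c$ be the distribution functions of $D$ and $D_c$. The monotonicity of $m$, applied to the kernel $1_{r<s}$, shows that $B\le B_c$. Moreover
\begin{align*}
G(\rho)-V&=\int_0^\infty q(s)\,[1_{s>\rho}-B(s)]\,\frac{ds}s,\\
m_c-V&=\int_0^\infty q(s)\,[B_c(s)-B(s)]\,\frac{ds}s.
\end{align*}
With $q$ replaced by $1$, these integrals equal $\log(\gamma/\rho)$ and $\log(\gamma/\gamma_c)$.

Let $\rho$ be a zero and put $\tilde q=q-q(\rho)$, which is non-negative below $\rho$ and non-positive above it. The first identity and $G(\rho)>V$ give
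\[
\int_0^\rho\tilde qB\,\frac{ds}s\le q(\rho)\log(\gamma/\rho).
\]
For $s\le\rho<0.45$ we have $B_c=\pi s^2$ and $B=\pi s^2-\frac83s^3+\frac12s^4$, so $B_c-B\le1.38\,\rho B$. Using $\rho\log(\gamma/\rho)\le\gamma/e<0.165$, the second identity yields
\[
m_c-V\le(0.257+1.38\times0.165)\,q(\rho)<0.485\,q(\rho).
\]
The factor $2\rho|Z'|/Z=4\rho(2-\rho)/(\pi-4\rho+\rho^2)$ is increasing and is below $1.81$ at $\rho=0.45$. By Eq.~\eqref{deriv}, $\rho F'(\rho)<-0.12\,q(\rho)$. Since $F'<0$ at every zero, there is exactly one.

\bigskip
\textbf{APPENDIX B: The slope and the converse.} We prove Theorem 1(b,c). The converse is a Mercerian statement in the tradition of Drasin, Shea and Jordan \cite{dsj,bgt}. The difficulty specific to a square box is that its corners give the averaging kernel a negative part.

\emph{(i) The kernel.} Let $k=(k_1,k_2)$ be the absolute displacement of two independent uniform points, with density $4(1-k_1)(1-k_2)$. Let $h$ be distributed as in Appendix A, independently of $k$. Given $k$, either point has density $p_{k_1}p_{k_2}$. Hence $\overline m(\rho)=\E[J_1J_2\,G(|k|)]$, where
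\[
J_i=\int p_{h_i}p_{k_i}=\frac{1-\max(h_i,k_i)+(1-h_i-k_i)_+}{2(1-h_i)(1-k_i)}.
\]
Let $\nu$ be the law of $v=\log(|k|/\rho)$, weighted by $2J_1J_2-1$. Then
\begin{equation}
F(\rho)=G(\rho)-\int G(\rho e^v)\,\nu(dv).
\label{conv}
\end{equation}
The signed measure $\nu$ has total mass one. Its density is bounded, is $O(e^{2v})$ as $v\to-\infty$, and vanishes above $\ell=\log(\sqrt2/\rho)$. Put $\hat\nu(z)=\int e^{-zv}\nu(dv)$ for $\mathrm{Re}\,z<2$.

We claim that for $\rho\le1/2$, $0\le\beta<2$ and real $\omega$,
\begin{equation}
\int(1-\cos\omega v)\,e^{-\beta v}\,\nu(dv)\ge0.04\,(2\rho)^\beta\frac{\omega^2}{4+\omega^2}.
\label{key}
\end{equation}

If $k_i\le1/2$, then $J_i\ge1$. Otherwise $J_i\ge1-a_i/2\ge1/2$, where $a_i=\min\{1,h_i/(1-k_i)\}$. The weight is therefore at least $1$ when $|k|\le1/2$, and it can be negative only if both $k_i>1/2$. In that case
\[
2J_1J_2-1\ge(1-a_1)(1-a_2)-\tfrac12a_1a_2\ge-\tfrac12a_1a_2.
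\]
Given $h$, $\E[a_i1_{k_i>1/2}]=h_i(1-h_i)$. Also $h_1h_2\le\rho^2/2$ and $(1-h_1)(1-h_2)\le1-\rho$. So the negative weights have total mass at most $\rho^2(1-\rho)/4$.

The factor $e^{-\beta v}$ is at least $(2\rho)^\beta$ where $|k|\le1/2$, and at most $(2\rho)^\beta$ where the weight is negative. It therefore suffices to compare these two contributions at $\beta=0$.

For $s\le1/2$ the density of $|k|$ is $2\pi sZ(s)\ge2.78\,s$. This region contributes at least
\begin{align*}
2.78&\int_0^{1/2}s\,[1-\cos(\omega\log(s/\rho))]\,ds\\
&\ge\frac{2.78}8\Big(1-\frac2{|2+i\omega|}\Big)\ge0.173\,\frac{\omega^2}{4+\omega^2}.
\end{align*}
Where the weight is negative, $0<v\le\ell$, so
\[
1-\cos\omega v\le\min\{2,\tfrac12\omega^2\ell^2\}\le2(1+\ell^2)\frac{\omega^2}{4+\omega^2}.
\]
The negative contribution is thus at most $\frac12\rho^2(1-\rho)(1+\ell^2)$ times $\omega^2/(4+\omega^2)$. This coefficient increases with $\rho$, since its logarithmic derivative is at least $1/\rho-1/(1-\rho)$. At $\rho=1/2$ it is below $0.131$. This proves Eq.~\eqref{key}.

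Letting $\omega\to0$ in Eq.~\eqref{key} shows that $\hat\nu''>0$ on $[0,2)$.

\emph{(ii) Pure powers.} For $q=r^{-\alpha}$, Eq.~\eqref{conv} gives $F_\alpha(\rho)=\rho^{-\alpha}[1-\hat\nu(\alpha)]/\alpha$, read as $-\hat\nu'(0)$ at $\alpha=0$. Let $\rho(\alpha)$ be its unique zero. For $\alpha>0$ it solves
\begin{equation}
\rho^{-\alpha}=\E\big[(2J_1J_2-1)\,|k|^{-\alpha}\big].
\label{slope}
\end{equation}
By strict convexity, $[1-\hat\nu(\alpha)]/\alpha$ is strictly decreasing in $\alpha$ at fixed $\rho$. Thus $F_{\alpha'}(\rho(\alpha))<0$ for $\alpha'>\alpha$, which gives $\rho(\alpha')<\rho(\alpha)$. The zero is continuous in $\alpha$ because it is a sign change. Finally, $\rho(\alpha)^{-\alpha}>\E D^{-\alpha}$, which diverges as $\alpha\to2$.

\emph{(iii) Sufficiency.} For a window of side $W$, Eq.~\eqref{conv} can be written as
\begin{equation}
C_W(\rho W)=\int_0^\infty\psi_\rho(s)\,q(Ws)\,\frac{ds}s,
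\label{psi}
\end{equation}
with $\psi_\rho(s)=1_{s>\rho}-\nu(\{\rho e^v<s\})$. This function is bounded, is $O(s^2)$ at $0$, and vanishes for $s>\sqrt2$.

Put $q_W(s)=q(Ws)/q(W)$. If $G$ is scale-free with $\alpha<2$, then $q_W\to s^{-\alpha}$ locally uniformly. Karamata's theorem \cite{bgt} gives $\int_0^\epsilon sq_W\,ds\to\epsilon^{2-\alpha}/(2-\alpha)$. Hence $C_W(\rho W)/q(W)\to F_\alpha(\rho)$ for each $\rho$. Each of these functions changes sign once in $(0,1/2]$, so $r_0/W\to\rho(\alpha)$.

\emph{(iv) Necessity.} Suppose that $r_0/W\to\rho>0$, and let $\Phi(R)=\int_0^Rsq(s)\,ds$. For $s<r_0/W$ we have $-\psi_{r_0/W}(s)\ge B(s)\ge s^2$. The vanishing of Eq.~\eqref{psi} at the zero therefore gives $\Phi(r_0)\le CW^2q(r_0)$. Choose $W=2R/\rho$, so that $R\le r_0$ for large $R$. Then
\[
\Phi(R)\le CR^2q(R)=CR\,\Phi'(R).
\]
Integrating, $\Phi(sR)\le s^\delta\Phi(R)$ for some $\delta\in(0,1)$, whenever $s\le1$ and $sR$ is large. For each fixed $s\le1$ and large $W$ it follows that
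\[
\int_0^s t\,q_W(t)\,dt\le Cs^\delta,\qquad q_W(s)\le Cs^{\delta-2}.
\]
For $s\ge1$ the same bound gives $cs^{\delta-2}\le q_W(s)\le1$.

By Helly's theorem, every sequence $W\to\infty$ has a subsequence along which $q_W$ converges to a positive non-increasing function $q_*$. The bounds above allow us to pass to the limit in Eq.~\eqref{psi} at the zero of the window $tW$. This gives $\int\psi_\rho(s)q_*(ts)\,ds/s=0$ for all $t>0$. In terms of $f(u)=\int_{e^u}^1q_*\,ds/s$,
\[
f(u)=\int f(u+v)\,\nu(dv),\qquad|f(u)|\le Ce^{(2-\delta)|u|}.
\]

We now use Theorem 146 of \cite{titch}. Suppose that $0<b<b'$, that $e^{b'|v|}$ times the density of $\nu$ is integrable, and that $e^{-b|u|}f\in L^2$. Then a solution $f$ of this equation is a finite combination of terms $u^je^{-zu}$, where $\hat\nu(z)=1$, $|\mathrm{Re}\,z|\le b$, and $j$ is less than the multiplicity of $z$. The hypotheses hold for $2-\delta<b<b'<2$.

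The function $-f'(u)=q_*(e^u)$ is bounded as $u\to+\infty$, which excludes $\mathrm{Re}\,z<0$. Let $\alpha\in[0,2)$ be the largest real part that occurs in $f'$. Then $z=\alpha$ must itself occur. Otherwise the leading term as $u\to-\infty$ would contain a non-zero trigonometric polynomial of mean zero, and $q_*$ would take negative values.

So $\hat\nu(\alpha)=\hat\nu(0)=1$, and by convexity $\hat\nu<1$ on $(0,\alpha)$. For $0\le\beta\le\alpha$ and $\omega\ne0$, Eq.~\eqref{key} gives
\[
\mathrm{Re}\,[1-\hat\nu(\beta+i\omega)]>1-\hat\nu(\beta)\ge0.
\]
Only the roots $0$ and $\alpha$ remain. Since $\hat\nu''>0$, both are simple if $\alpha>0$, and the root is at most double if $\alpha=0$. Thus $f$ is a combination of $1$ and $e^{-\alpha u}$, or of $1$ and $u$. As $q_W(1)=1$, in both cases $q_*(s)=s^{-\alpha}$ and $F_\alpha(\rho)=0$. By (ii), $\rho$ determines $\alpha$, so all subsequences have the same limit. Hence $G$ is scale-free with exponent $\alpha$.

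\bigskip
\textbf{APPENDIX C: The Ising model on $\mathbb Z^d$.} We prove Theorem 2. Write $g(n)=\Gamma(ne_1)$. The Messager--Miracle-Sol\'e inequalities \cite{mms} state that $g$ is non-increasing and that
\begin{equation}
g(|z|_1)\le\Gamma(z)\le g(|z|_\infty).
\label{mms}
\end{equation}

\emph{(i) $T\ne T_c$.} The function $\Gamma$ is positive and decays exponentially \cite{abf,dgr,wmtb}. It also satisfies $\Gamma(z+z')\ge\Gamma(z)\Gamma(z')$ \cite{graham}. By subadditivity there is a norm $\tau$ with
\[
e^{-\tau(z)-o(|z|)}\le\Gamma(z)\le e^{-\tau(z)},
\]
and $1/\xi$ is its minimum over unit vectors.

A nearest-neighbour path that follows a minimizing ray meets every shell of unit width. For $r\le\sqrt W$, each displacement in the shell carries a fraction at least $cr^{1-d}$ of the pairs. Therefore $\overline\Gamma(r)=e^{-r/\xi+o(r)}$ in this range.

With $\chi=\sum_z\Gamma(z)$, the quantities $V$ and $M$ computed from $\Gamma$ are both $(\chi+o(1))W^{-d}$. Equations \eqref{exact} and \eqref{sand} give
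\[
C_W(r)=\overline\Gamma(r)-(\chi+o(1))W^{-d},
\]
uniformly for $r\le\sqrt W$. For any $\epsilon>0$ and large $W$, this is positive for $r\le(1-\epsilon)d\xi\log W$ and negative at $r=\lceil(1+\epsilon)d\xi\log W\rceil$.

\emph{(ii) $T=T_c$.} Here $\Gamma=G$ and $C_W\ge\overline G-2M$. If $G\asymp|z|^{-\alpha}$ with $0<\alpha<d$, then $C_W(r)\ge cr^{-\alpha}-CW^{-\alpha}$, so $r_0\asymp W$. This covers $d=2$, with $\alpha=1/4$ \cite{dhn}, and $d\ge5$, with $\alpha=d-2$ \cite{panis}.

For general $d\ge3$ we select good scales, in the spirit of \cite{adc}. Let $\chi(R)=\sum_{|z|_\infty\le R}G(z)$. We use Simon's bound $g(n)\ge cn^{1-d}$ \cite{simon} and the sliding-scale infrared bound \cite{adc},
\[
\chi(W)\le C(W/R)^2\chi(R),\qquad1\le R\le W.
\]
Put $P_j=\max_{n\le2^j}n^{d-1/2}g(n)$. Then $P_j\ge c2^{j/2}$, and $P_{j+1}\le2^dP_j$ because $g$ is non-increasing. Hence $P_{j+1}>P_j$ for a set of $j$ of lower density at least $1/(2d)$.

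For such $j$, let $R\in(2^j,2^{j+1}]$ attain $P_{j+1}$. By Eq.~\eqref{mms},
\[
\chi(R)\le1+CP_{j+1}\sum_{n\le R}n^{-1/2}\le CR^dg(R).
\]
Take $W=2^{j+1}K$, with $K$ a large fixed power of two. Then
\[
M\le W^{-d}\chi(W)\le CK^{2-d}g(R)<g(R)/2.
\]
When $\sqrt d(r+1)\le R$, Eq.~\eqref{mms} gives $\overline G(r)\ge g(R)$, and so $C_W(r)>0$. Thus $r_0\ge cW$.

\bigskip
\textbf{APPENDIX D: The 2D Ising model.} We prove Theorem 3. Let $G_L$ be the correlation on the torus, and write $a\wedge b=\min(a,b)$. On our temperature interval $\xi\asymp|T-T_c|^{-1}$, and in particular $\xi\ge c$.

\emph{(i) The infinite plane.} We use the following known facts \cite{wmtb,palmer,tracy}. As $T\to T_c^\pm$,
\[
\xi^{1/4}G_\infty(z)-\cG_\pm(|z|/\xi)\to0,
\]
uniformly for $|z|/\xi$ in compact subsets of $(0,\infty)$, and $\xi^{1/4}\mu^2\to\cG_\pm(\infty)$. As $s\to0$, $\cG_\pm(s)\sim As^{-1/4}$, with the same $A$ on both sides. As $s\to\infty$,
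\[
\cG_\pm(s)-\cG_\pm(\infty)\sim A_\pm s^{-\kappa_\pm}e^{-s}.
\]
The form-factor series of $\cG_\pm-\cG_\pm(\infty)$ is a positive superposition of functions $K_0(ks)$ \cite{yz}, so $\cG_\pm$ is admissible.

These facts imply, for $z\ne0$,
\begin{equation}
c|z|^{-1/4}e^{-C|z|/\xi}\le\Gamma(z)\le C|z|^{-1/4}e^{-c|z|/\xi}.
\label{plane}
\end{equation}
For bounded $\xi$ this follows from $\Gamma(e_1)^{|z|_1}\le\Gamma(z)\le e^{-|z|/\xi}$, so let $\xi$ be large.

For $|z|\le\xi$, monotonicity in $T$ places $G_\infty(z)$ between its values at the two temperatures with correlation length $|z|$. Thus $G_\infty(z)\asymp|z|^{-1/4}$. Since $\mu^2\le C\xi^{-1/4}$, Eq.~\eqref{plane} follows for $|z|\le\epsilon\xi$. The scaling limit gives it for $\epsilon\xi\le|z|\le4\xi$.

Beyond that range, use that $g$ is log-convex by reflection positivity. The ratio $g(n+1)/g(n)$ increases to $e^{-\tau(e_1)}\le e^{-1/\xi}$. For $n\ge2\xi$ it is at least $e^{-C/\xi}$, because $g(\lfloor\xi\rfloor)\asymp g(2\lfloor\xi\rfloor)$. Equation~\eqref{mms} extends the resulting bounds off the axis.

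\emph{(ii) Finite size.} For $0<|z|_\infty\le L/2$ we claim that
\begin{equation}
|G_L(z)-G_\infty(z)|\le C\,(|z|\wedge\xi)^{-1/4}\,(|z|/L)^c\,e^{-cL/\xi}.
\label{torus}
\end{equation}
We use two estimates for the random-cluster representation in a box $\Lambda_n$ of radius $n$ \cite{dhn,dcm,dam}:
\begin{itemize}
\item With wired boundary conditions, the centre is connected to the boundary with probability at most $C(n\wedge\xi)^{-1/8}$.
\item For $T\ge T_c$ and $k\le0.9n$, with wired boundary conditions, $\Lambda_k$ is connected to $\partial\Lambda_n$ with probability at most $C(k/n)^ce^{-cn/\xi}$. For $T\le T_c$ the same holds for dual connections with free boundary conditions.
\end{itemize}
The second estimate is the geometric mean of the critical annulus bound and the near-critical exponential bound.

We may assume that $L$ is large. Centre the boxes at a site nearest to $z/2$, with $n=\lfloor L/2\rfloor-1$ and $k=\lceil3|z|_\infty/4\rceil+1$. Both correlations in Eq.~\eqref{torus} lie between the free and the wired probabilities of $0\leftrightarrow z$ in $\Lambda_n$.

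Couple these two measures monotonically, revealing edges outside $\Lambda_k$ from the boundary inwards. If $T\ge T_c$, reveal the boundary cluster of the wired configuration. If $T\le T_c$, reveal the dual boundary cluster of the free one. When this cluster does not reach $\Lambda_k$, the two configurations see the same boundary conditions inside it and can be taken equal there. They then agree on the event $0\leftrightarrow z$.

The probability of reaching $\Lambda_k$ is bounded by the second estimate. Given that it is reached, $0\leftrightarrow z$ still requires a connection to the boundary in each of two disjoint unexplored boxes of radius $\lfloor|z|_\infty/4\rfloor$. By the first estimate this has conditional probability at most $C(|z|\wedge\xi)^{-1/4}$. This proves Eq.~\eqref{torus}.

Now put $w=W/\xi$ and fix a large constant $K$.

\emph{(iii) $w\le K$.} Equations \eqref{plane} and \eqref{torus} give $G_L(z)\le C|z|^{-1/4}$ at all torus distances $|z|\le2W$. Hence $M\le CW^{-1/4}$. For small $\epsilon$ they also give $G_L(z)\ge c|z|^{-1/4}$ when $1\le|z|\le\epsilon W$. So $C_W(r)\ge cr^{-1/4}-CW^{-1/4}$ in that range, and $r_0\asymp W$. This is Eq.~\eqref{uniform} for $w\le K$.

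\emph{(iv) $w>K$.} Write $G_L-\mu^2$ as $\Gamma$, evaluated at the shortest torus displacement, plus the error bounded in Eq.~\eqref{torus}. By Eq.~\eqref{plane}, $\chi\asymp\xi^{7/4}$ and $\sum_z|z|\Gamma(z)\le C\xi\chi$. For the first part, then,
\[
(1-C/w)\,\chi W^{-2}\le V\le M\le\chi W^{-2}.
\]
Since $L\ge W$, the error contributes at most $Ce^{-cw}(r\wedge\xi)^{-1/4}$ to $C_W(r)$. This is $O(e^{-cw})\overline\Gamma(r)$ for $r\le\xi$, and $O(w^2e^{-cw})\chi W^{-2}$ for $r>\xi$. By Eq.~\eqref{sand}, for $1\le r\le\xi\sqrt w$,
\[
C_W(r)=[1+O(w^{-1/2})]\,\overline\Gamma(r)-[1+O(w^{-1/2})]\,\chi W^{-2}.
\]
Here $\chi W^{-2}\asymp\xi^{-1/4}w^{-2}$, so Eq.~\eqref{plane} gives $r_0\asymp\xi\log w$. This completes (a). At fixed $T$, inserting $\overline\Gamma(r)=e^{-r/\xi+o(r)}$ gives (b).

If $W=L$ and pairs are also counted across the periodic boundary, then $\overline m=V$ and the same estimates hold.

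\emph{(v) The crossover.} In the limit of part (c), Eq.~\eqref{torus} and the scaling limit give
\[
W^{1/4}G_L(z)-G_*(|z|/W)\to0,
\]
uniformly for $\epsilon W\le|z|\le2W$. Here $G_*(s)=w^{1/4}\cG_\pm(ws)$ if $w>0$. If $w=0$, then $G_*(s)=As^{-1/4}$. To see this, squeeze $T$ between the two temperatures with $W/\xi=w'$ and let $w'\to0$.

The bound $G_L\le C|z|^{-1/4}$ makes the Riemann sums for $m$ and $V$ converge uniformly. The directions in a shell become equidistributed, because a sector of a unit-width shell of radius $r$ contains a number of lattice points equal to its area plus $O(r^{2/3})$ \cite{kratzel}. Thus $W^{1/4}C_W(r)-F(r/W)\to0$ uniformly for $\epsilon W\le r\le W/2$, where $F$ is the continuum CCF of $G_*$. By (iii), $C_W>0$ for $r\le\epsilon W$ if $\epsilon$ is small. Theorem 1(a) now gives $r_0/W\to\rho_\pm(w)$.

Finally let $w\to\infty$, and use $G(r)=\cG_\pm(wr)-\cG_\pm(\infty)$ in the unit box. Both $V$ and $M$ equal $(\chi_\pm+o(1))w^{-2}$, where $\chi_\pm$ is the integral of $\cG_\pm-\cG_\pm(\infty)$ over the plane. Since $G>V$ at the zero and $G$ decays exponentially, $\rho_\pm(w)\to0$. The continuum form of Eq.~\eqref{sand} then gives $\overline m\sim V$ at the zero. So $s=w\rho_\pm(w)$ satisfies
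\[
A_\pm s^{-\kappa_\pm}e^{-s}\sim\chi_\pm w^{-2}.
\]
Taking logarithms yields Eq.~\eqref{tail}, with $b_\pm=\log(2^{-\kappa_\pm}A_\pm/\chi_\pm)$.

\end{document}
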